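# A Space Dichotomy for Projective Clustering in Dynamic Geometric Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which projective clustering problems can be approximated in small space in a dynamic geometric stream of fixed dimension. The input is a multiset of points in $[\Delta]^d$, and the goal is to fit $k$ flats of dimension $j$ so as to minimize the sum of $z$-th powers of the distances. If $j=0$, or if $k=1$ and $z$ is an integer, polylogarithmic space suffices for a $(1+\varepsilon)$-approximation. We prove that in every other case even a $\Delta^{c}$-approximation requires $\Omega(\Delta^{c})$ bits, for a constant $c>0$. In particular, 2-line means and $\ell_{1.5}$ line fitting need polynomial space in the plane, although both are easy in insertion-only streams. The main tools are a multiscale smoothing estimate for the Radon transform and a division lemma for low-dimensional spaces of functions.

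## 1 Introduction

Projective clustering is the common generalization of $k$-median, $k$-means and subspace approximation. The input is a multiset of points with frequency vector $\mu$. Given integers $k\ge1$ and $0\le j<d$ and a real $z\ge1$, one seeks a union $F$ of $k$ affine subspaces of dimension $j$ ($j$-flats) that minimizes
$$\operatorname{cost}(\mu,F):=\sum_x\mu_x\operatorname{dist}(x,F)^z .$$
We write $\operatorname{opt}(\mu)$ for the minimum. Throughout, $d,j,k,z$ are constants.

In Indyk's dynamic geometric streams [Ind04], the input arrives as $m$ insertions and deletions of points of $[\Delta]^d$. Without deletions, every projective clustering problem admits a $(1+\varepsilon)$-approximation in space $\operatorname{poly}(\varepsilon^{-1}\log(m\Delta))$, by applying merge-and-reduce to coresets [VX12, BHM+21]. For point centers ($j=0$), a long line of work shows that deletions do not change this [FS05, BFL+17, SYZ18, GJK+26].

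For flats of positive dimension the question has remained open. To our knowledge, neither a small-space algorithm nor a polynomial lower bound was known even for two lines in the plane. Since small coresets exist, a lower bound must exploit deletions. Finding such lower bounds for geometric streams was highlighted as an open problem by Jiang, Krauthgamer and Sapir [JKS24].

### 1.1 Results

We settle the question for all values of the parameters.

**Theorem 1.1.** *Fix integers $k\ge1$ and $0\le j<d$ and a real $z\ge1$.*

*(a) If $j=0$, or if $k=1$ and $z$ is an integer, there is a one-pass dynamic streaming algorithm that uses $\operatorname{poly}(\varepsilon^{-1}\log(m\Delta))$ bits and, with probability $2/3$, approximates $\operatorname{cost}(\mu,F)$ within $1\pm\varepsilon$ for all $F$ simultaneously.*

*(b) In every other case there is a constant $c>0$ such that every randomized one-pass algorithm that $\Delta^c$-approximates $\operatorname{opt}(\mu)$ on dynamic streams of length $\Delta^{O(1)}$ uses $\Omega(\Delta^c)$ bits.*

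Part (b) is the contribution of this paper. Part (a) follows from known techniques and is included to complete the classification.

The lower bound extends to regression, where the last coordinate of a point is a response, to be predicted by an affine function of the other coordinates. Let $\tau=\lfloor\sqrt\Delta\rfloor$. For $a>0$ and $b\ge0$, define the loss $g_{a,b}(t)=(t/\tau)^a$ for $t\le\tau$ and $g_{a,b}(t)=(t/\tau)^b$ for $t\ge\tau$.

**Theorem 1.2.** *Suppose $a>\lfloor b\rfloor$. There is $c>0$ such that each of the following tasks for regression with loss $g_{a,b}$ requires $\Omega(\Delta^c)$ bits in one pass over dynamic streams of length $\Delta^{O(1)}$:*

*(a) $\Delta^c$-approximating the optimal cost, with one feature;*

*(b) reporting the coefficients of a $\Delta^c$-approximate solution, with two features.*

This covers $\ell_p$ regression for every non-integer $p$. Up to constant factors in the loss, it also covers Huber regression ($a=2,b=1$) and Tukey regression ($a=2,b=0$). For integer $p$, $\ell_p$ regression has a polylogarithmic algorithm (Section 7).

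**Table 1.** Projective clustering in fixed dimension.

| stream | problem | approximation | space | reference |
|---|---|---|---|---|
| insertion-only | all $k,j,z$ | $1+\varepsilon$ | polylog | [VX12, BHM+21] |
| dynamic | $j=0$, integer $z$ | $1+\varepsilon$ | polylog | [FS05, GJK+26] |
| dynamic | $j=0$; or $k=1$, integer $z$ | $1+\varepsilon$ | polylog | Theorem 1.1(a) |
| dynamic | $k=1$, $j\ge1$, non-integer $z$ | $\Delta^c$ | $\Omega(\Delta^c)$ | Theorem 1.1(b) |
| dynamic | $k\ge2$, $j\ge1$, every $z$ | $\Delta^c$ | $\Omega(\Delta^c)$ | Theorem 1.1(b) |

**Comparison with Prior Results.** The closest lower bounds concern the diameter, in general metrics [KPSW25] and in high-dimensional Euclidean space [PSW26]. They assume correctness on arbitrarily long streams. Ours hold in the plane, on streams of polynomial length, and for polynomial approximation factors. We have not optimized the constant $c$.

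**The Role of Multiplicities.** As in [KPSW25, PSW26, GJK+26], the input is a multiset, and our instances use multiplicities up to $\Delta^{O(1)}$. For $k=1$ this is necessary, since inputs without repeated points are easy for every $z$ (Remark 7.2). We do not know whether it is necessary for $k\ge2$.

### 1.2 Technical Overview

Our instances consist of many points near a random line $L$ and possibly one *outlier* $o$ at a small distance $h$ from $L$. The outlier, when present, dominates the cost.

We first show that an $S$-bit algorithm is essentially limited to measurements $\langle\varphi,\mu\rangle$, where $\varphi$ lies in a fixed space $W$ of dimension $O(S)$. To detect $o$, some $\varphi\in W$ must be comparable to the loss at $o$ and not much larger than the loss elsewhere. For one line and integer $z$, the $z$-th power of the equation of $L$ is such a function. We prove that this example is essentially the only one: a function in $W$ that vanishes on a random line is approximately divisible by its equation.

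**New Technique: Multiscale Radon Smoothing.** Let $\Gamma(u)$ be the Gram matrix of $W$ on the line parallel to $L$ at height $u$. We want $\Gamma$ to be very smooth in $u$. Averaging along lines gains only half a derivative in the plane, which is not enough.

We therefore restrict attention to a thin tube around $L$, and write both the position along the tube and the slope of $L$ with $D$ digits. Each pair of matching digits contributes half a derivative. The gains accumulate because $W$ has low dimension, which lets us renormalize it on every sub-box of the tube from a small sample. The result is $D/2$ derivatives, for any constant $D$.

**New Technique: Division by a Random Line.** Smoothness lets us replace $\Gamma$ on a short interval by a matrix polynomial $P$. The matrix $\Pi(u)=(P(u)+\lambda\,\mathrm{Id})^{-1}P(u)$ acts as a projection onto the functions that are visible at height $u$. It is a rational function of $u$ of degree $O(\dim W)$.

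If $\varphi$ is very small at $n+1$ heights close to $L$, then $\Pi(u)\varphi$ nearly vanishes there, and we can factor out a polynomial of degree $n+1$. The quotient lies in a low-dimensional space that does not depend on the exact position of $L$, so it cannot have a peak next to $L$. Hence, along a typical vertical segment, $\varphi$ grows at least like the $(n+1)$-st power of the distance from $L$.

**Putting It Together.** For non-integer $z$, the loss forces vanishing to order $\lfloor z\rfloor+1$, and then $\varphi(o)$ is too small. For two lines, we place the second one next to the vertical segment through $o$. The loss on that segment is then bounded by its value at $o$, while $\varphi$ must grow at least linearly.

### 1.3 Related Work

**Sketches for Regression and Subspaces.** In a different turnstile model, updates change entries of a data matrix whose rows have identifiers. Sketches are known there for $\ell_1$, Huber and Tukey regression [SW11, CW15, CWW19], as is dimension reduction for projective clustering [MRWZ20]. Chen, Khanna and Li [CKL22] showed that updates to weights can make graph sketching harder. Hiding a planted element among random weights, as we do, also appears in [CKL22, KPSW25].

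**Streaming versus Linear Sketching.** Reductions from turnstile algorithms to linear sketches were given in [LNW14, HLY19], and for polynomial-length streams over the integers by Jiang, Liu and Yu [JLY26]. Lemma 3.1 is a variant of their result. It uses the random prefix of [HLY19, JLY26], with an entropy increment argument in the style of [KV83] replacing Fourier analysis.

**Smoothing.** The half-derivative gain is the Plancherel formula for the Radon transform [Nat86]. Related Fourier estimates for points and halfspaces appear in communication complexity [HHL20]. High-order smoothing by a sum of independent shifts is the classical B-spline construction, which Guo et al. [GJK+26] use to design clustering algorithms. Section 7 uses their clipping of telescoping sums.

## 2 Preliminaries

A stream consists of unit insertions and deletions, and all multiplicities stay nonnegative. For the lower bounds, an algorithm has $S$ bits of memory, free read-only random bits and unlimited time. It answers once, at the end, and must be correct with probability $2/3$ on each fixed stream of the stated length. An $\alpha$-approximation of the optimum is a value in $[\operatorname{opt},\alpha\operatorname{opt}]$.

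We write $\preceq$ for the order on positive semidefinite (PSD) forms and $d_{TV}$ for total variation distance. The first fact below is a standard leave-one-out bound.

**Fact 2.1.** *Let $q_0,\dots,q_n$ be i.i.d. random PSD forms on a space of dimension at most $s$. Then $q_0\preceq q_1+\dots+q_n$ except with probability $2s/(n+1)$.*

*Proof.* Let $Q=\sum_{i\ge0}q_i$. Then $\sum_i\operatorname{tr}(Q^+q_i)\le s$. By symmetry and Markov's inequality, $\operatorname{tr}(Q^+q_0)\le1/2$ except with the stated probability. In that case $q_0\preceq Q/2$. ∎

**Fact 2.2.** *Let $0<\gamma<1/2$, and let $w_1,\dots,w_{\lceil1/\gamma\rceil}$ be independent copies of a random vector $w$ in the unit ball of $\mathbb R^s$. With probability $1-\eta$, every $v$ in the unit ball with $|\langle v,w_i\rangle|\le i\gamma$ for all $i$ satisfies*
$$\mathbb E_w|\langle v,w\rangle|=O\big(\gamma\,(s\log(1/\gamma)+\log(1/\eta))\big).$$

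*Proof.* Take a $\gamma$-net of the ball of size at most $(3/\gamma)^s$. The net point $v'$ nearest to $v$ satisfies $|\langle v',w_i\rangle|\le2i\gamma$ for all $i$. For a fixed $v'$, put $V=|\langle v',w\rangle|\le1$. The probability that all these inequalities hold is at most
$$\exp\Big(-\sum_{i\ge1}\Pr[V>2i\gamma]\Big)\le\exp\big(1-\mathbb EV/(2\gamma)\big).$$
A union bound over the net completes the proof. ∎

## 3 From Streaming Algorithms to Subspaces

**Lemma 3.1.** *Let $\mathcal X$ be a universe of size $N\ge2$, and let $K\ge N$. Consider an $S$-bit algorithm for any problem on frequency vectors that is correct on streams of length $K^{C}$, where $C$ is an absolute constant. Let $\mu\in\mathbb Z_{\ge0}^{\mathcal X}$ be a random vector with $\|\mu\|_1\le K$. Then there are a subspace $W\subseteq\mathbb R^{\mathcal X}$ with $\dim W\le30S+2$ and output distributions $\mathcal O(\nu)$, $\nu\in\mathbb Z^{\mathcal X}$, with the following properties.*

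*(a) A sample from $\mathcal O(\mu)$ is a correct answer for $\mu$ with probability at least $0.6$, over both $\mu$ and the sample.*

*(b) For every $v\perp W$ with $\|v\|_2\le K$, there is $\tilde v\in\mathbb Z^{\mathcal X}$ with $\|\tilde v-v\|_\infty\le N+1$ such that $d_{TV}(\mathcal O(\nu+\tilde v),\mathcal O(\nu))\le0.01$ for all $\nu$.*

*Proof.* Insert $T$ independent uniform vectors $X_1,\dots,X_T\in\{0,1\}^{\mathcal X}$, and write $Z_t=X_1+\dots+X_t$. Then apply the update $\mu-Z_T$, one coordinate at a time. This is a valid stream of length at most $2TN+K$ that ends at $\mu$. Fix the random bits of the algorithm so that its error on this random stream is at most $1/3$.

**Fixing the States.** Let $\sigma_t$ be the state after $X_t$. Conditioned on $(\sigma_1,\dots,\sigma_T)$, the vectors $X_t$ are independent, and each is uniform on some set $A_t$. The deficiency $d_t=N-\log_2|A_t|$ has expectation $H(\sigma_t\mid\sigma_{t-1})\le S$.

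Since $5/6+1/10<1$, Markov's inequality gives a state sequence whose conditional error is at most $0.4$ and whose average deficiency is at most $10S$. Condition on it. Let $\mathcal O(\nu)$ be the law of the output when the update $\nu-Z_T$ is applied from state $\sigma_T$, with an arbitrary output where this is undefined. This proves (a).

**Almost Periods.** Measuring information in nats, we have $I(X_t;Z_t)=H(Z_t)-H(Z_{t-1})$. These quantities sum to at most $N\ln(T+1)$. Hence some $t$ satisfies both $d_t\le30S$ and
$$I(X_t;Z_t)\le\eta:=3N\ln(T+1)/T.$$
This information is the average over $u\in A_t$ of $\mathrm{KL}(Z_{t-1}+u\,\|\,Z_t)$. By the inequalities of Markov and Pinsker, there is a set $A\subseteq A_t$ with $|A|\ge2^{N-30S-1}$ such that $d_{TV}(Z_{t-1}+u,Z_t)\le\sqrt\eta$ for all $u\in A$. Since $Z_T-Z_{t-1}$ is independent of $Z_{t-1}$,
$$d_{TV}(Z_T+u-u',Z_T)\le2\sqrt\eta\qquad\text{for all }u,u'\in A.\tag{3.1}$$

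**The Subspace.** Let $\Sigma$ be the covariance matrix of a uniform element of $A$. Let $W$ be the span of its eigenvectors with eigenvalue below $1/(8N^2)$, and let $s=\dim W$.

Choosing a minor of maximum absolute value gives a basis $w_1,\dots,w_s$ of $W$ with entries in $[-1,1]$ that restricts to the identity matrix on some $s$ coordinates. Each $\langle w_i,u\rangle$ has variance at most $1/(8N)$. By Chebyshev's inequality, for at least half of the $u\in A$, all these values differ from their means by less than $1/2$. Such a vector $u$ is determined by its other $N-s$ coordinates. Thus $|A|/2\le2^{N-s}$, which gives $s\le30S+2$.

Finally, let $v\perp W$ with $\|v\|_2\le K$. Write $v=\Sigma f$ with $\|f\|_2\le8N^2K$. For independent uniform $u,u'\in A$,
$$v=\tfrac12\,\mathbb E\big[\langle u-u',f\rangle\,(u-u')\big].$$
So $v/R$ lies in the convex hull of the symmetric set $A-A$, where $R=4N^{5/2}K$. By Carathéodory's theorem, $v$ is a nonnegative combination of $N+1$ elements of $A-A$ with coefficients summing to $R$.

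Round these coefficients down to obtain $\tilde v$. Then $\|\tilde v-v\|_\infty\le N+1$, and (3.1) gives $d_{TV}(Z_T+\tilde v,Z_T)\le2R\sqrt\eta$. This is at most $0.01$ for a suitable $T=K^{O(1)}$, proving (b). ∎

## 4 Multiscale Radon Smoothing

We work on $[0,1]^D\times\mathbb T$, where $D=2r$ is an even integer and $\mathbb T=\mathbb R/\Lambda\mathbb Z$ for some $\Lambda>0$. In Section 6, the first $D$ coordinates become the digits of an abscissa in the plane.

For $\theta\in[0,1]^D$, let $A_i=A_i(\theta)$ be any measurable function of $\theta_1,\dots,\theta_{i-1}$ alone. Fix an integer $s\ge2$ and put $n_0=200(D+2)^2s$.

**Definition 4.1 (Frame).** A *frame* consists of the following independent random objects: uniform $\theta\in[0,1]^D$, uniform $y\in\mathbb T$, a list $\mathcal S_0$ of $n_0$ uniform points of $[0,D+2]$, and lists $\mathcal S_1,\dots,\mathcal S_D$ of $n_0$ uniform points of $[0,1]$ each. Define
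$$T(x,t)=\Big(x,\;y+\sum_iA_ix_i+t\Big),\qquad p(x,u)=T\big(x,\,u+\langle\theta,x\rangle\big).$$
We call $u$ the *height* of $p(x,u)$. The *tube sample* consists of the $n_0^{D+1}$ points $T(x,t)$ with $x\in\mathcal S_1\times\dots\times\mathcal S_D$ and $t\in\mathcal S_0$. For a function $\varphi$, let $q(\varphi)$ be the sum of $\varphi^2$ over the tube sample.

**Lemma 4.2.** *Let $W$ be a space of measurable functions on $[0,1]^D\times\mathbb T$ with $\dim W\le s$. With every frame one can associate*

- *a set $\mathcal G\subseteq[0,1]^D\times\mathbb R$,*
- *a linear map $\varphi\mapsto v_\varphi\in\mathbb R^s$ with $\|v_\varphi\|^2=q(\varphi)$, and*
- *a map $w$ from $[0,1]^D\times\mathbb R$ to the unit ball of $\mathbb R^s$ that vanishes outside $\mathcal G$,*

*so that the following hold.*

*(a) For $(x,u)\in\mathcal G$ and $\varphi\in W$, we have $\varphi(p(x,u))=\langle v_\varphi,w(x,u)\rangle$.*

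*(b) Let $x$ be uniform and let $u\in[0,2]$ have density at most $1$, independently of each other and of the frame. Then $(x,u)\in\mathcal G$ with probability at least $0.99$.*

*(c) The function $\Gamma(u)=\int w(x,u)w(x,u)^{\mathsf T}dx$ almost surely lies in the Sobolev space $H^r(\mathbb R)$, and $\mathbb E\int\|\Gamma^{(r)}(u)\|_F^2\,du=O_r(1)$.*

*Proof.* **Normalizing Each Level.** For $0\le i\le D$, $x_{>i}=(x_{i+1},\dots,x_D)$ and $y'\in\mathbb T$, define PSD forms on $W$ by
$$q_0[x,y'](\varphi)=\sum_{t\in\mathcal S_0}\varphi(x,y'+t)^2,\qquad q_i[x_{>i},y']=\sum_{x_i\in\mathcal S_i}q_{i-1}[x_{\ge i},\,y'+A_ix_i].$$
Then $q_D[y]=q$. Define two kinds of indicators:

- $\chi_0[x,y',t]=1$ if $\varphi(x,y'+t)^2\le q_0[x,y'](\varphi)$ for all $\varphi\in W$;
- for $i\ge1$, $\chi_i[x_{\ge i},y']=1$ if $q_{i-1}[x_{\ge i},y'+A_ix_i]\preceq q_i[x_{>i},y']$.

Both $q_i$ and $\chi_i$ depend on $\theta$ only through $\theta_1,\dots,\theta_{i-1}$.

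Given $(x,t)\in[0,1]^D\times[0,D+2]$, put $y_i=y+\sum_{\ell>i}A_\ell x_\ell$. Call $(x,t)$ *kept* if $\chi_0[x,y_0,t]=1$ and $\chi_i[x_{\ge i},y_i]=1$ for all $i\ge1$. Let $\mathcal G$ be the set of $(x,u)$ for which $(x,u+\langle\theta,x\rangle)$ is kept.

At a kept point, $\varphi(T(x,t))^2\le q(\varphi)$ for all $\varphi\in W$. Choose any linear map with $\|v_\varphi\|^2=q(\varphi)$. Evaluation at a kept point is then represented by a unique vector $w$ in the image of this map, and $\|w\|\le1$. This gives (a).

For uniform $(x,t)$, Fact 2.1 shows that each of the $D+1$ conditions fails with probability at most $2s/n_0$. For the $i$-th condition with $i\ge 1$, fix $\theta,y,x_{>i}$ and the lower-level lists, and compare $x_i$ with the members of $\mathcal S_i$. For $\chi_0$, compare $t$ with the members of $\mathcal S_0$. In (b), the conditional density of $t=u+\langle\theta,x\rangle$ is at most $D+2$ times the uniform density. So the failure probability is at most $2s(D+1)(D+2)/n_0\le0.01$.

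**Half a Derivative per Level.** Fix the lists and a frequency $\xi\ne0$, and write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Define complex-valued bilinear forms on $W$ by
$$\Phi_0[x,y'](\varphi,\varphi')=\int_0^{D+2}\chi_0[x,y',t]\;\varphi(x,y'+t)\,\varphi'(x,y'+t)\;e(-\xi t)\,dt,$$
$$\Phi_i[x_{>i},y']=\int_0^1\chi_i[x_{\ge i},y']\;\Phi_{i-1}[x_{\ge i},y'+A_ix_i]\;e(\xi\theta_ix_i)\,dx_i.$$
The form $\Phi_i$ depends on $\theta$ only through $\theta_1,\dots,\theta_i$, and it vanishes if either argument lies in the kernel of $q_i$.

Let $\|\Phi\|_{q'}$ denote the Frobenius norm of $\Phi$ in a $q'$-orthonormal basis of $W/\ker q'$. This norm does not increase when $q'$ increases. Unrolling the recursion and substituting $u=t-\langle\theta,x\rangle$ gives
$$\|\Phi_D[y]\|_q=\|\widehat\Gamma(\xi)\|_F.$$

In the integral defining $\Phi_i$, the variable $\theta_i$ occurs only in the exponential. It does not occur in $q_i$ either. Plancherel's theorem in the variable $\xi\theta_i$ therefore gives
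$$\int_0^1\|\Phi_i\|_{q_i}^2\,d\theta_i\le\frac1{|\xi|}\int_0^1\chi_i\,\|\Phi_{i-1}\|_{q_i}^2\,dx_i\le\frac1{|\xi|}\int_0^1\|\Phi_{i-1}\|_{q_{i-1}}^2\,dx_i.\tag{4.1}$$
Here $\Phi_{i-1}$ and $q_{i-1}$ are evaluated at $[x_{\ge i},y'+A_ix_i]$. The second inequality holds because $\chi_i=1$ implies $q_{i-1}\preceq q_i$.

Let $\mathcal E_i(\xi)$ be the average of $\|\Phi_i\|_{q_i}^2$ over uniform $\theta$, $x_{>i}$ and $y'$. Averaging (4.1) over $y'\in\mathbb T$ removes the shift $A_ix_i$. Hence $\mathcal E_i(\xi)\le\mathcal E_{i-1}(\xi)/|\xi|$.

The integrand of $\Phi_0$ has $q_0$-norm at most $1$, so Plancherel's theorem in $t$ gives $\int\mathcal E_0(\xi)\,d\xi\le D+2$. Consequently,
$$\mathbb E\int|\xi|^{2r}\,\|\widehat\Gamma(\xi)\|_F^2\,d\xi\le D+2,$$
which proves (c). ∎

## 5 Division by a Random Line

Fix an integer $n\ge0$ and reals $h,\delta,\rho,\gamma,\lambda,\sigma\in(0,1]$. Assume that $1/\rho$ is an integer, $\gamma<1/2$, and $n\delta\le h\le\rho/100$. In this section, hidden constants depend only on $n$ and $r$.

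**Definition 5.1 (Configuration).** Draw a frame, a uniform height $u_0\in[0,1)$ and a uniform $x^\circ\in[0,1]^D$, independently. Let $J$ be the interval of the form $[i\rho,(i+1)\rho)$ that contains $u_0$. The *outlier* is $o=p(x^\circ,u_0+h)$. The *sample* consists of the following points $p$, with weights $\omega_p$.

- **Tube points:** the tube sample, each point with weight $n_0^{D+1}$.
- **Line points:** for $0\le\ell\le n$ and $1\le i\le\lceil1/\gamma\rceil$, a point $p(x,u_0+\ell\delta)$ with a fresh uniform $x$ and weight $1/(i\gamma)$.
- **Column points:** $n_1=200rs^2$ points $p(x^\circ,u_i)$ with independent uniform $u_i\in J$, each with weight $1/\sigma$.

**Lemma 5.2.** *There is $C=C(n,r)$ such that the following holds for every $W$ as in Lemma 4.2. With probability at least $0.93$, all $\varphi\in W$ satisfy*
$$|\varphi(o)|\le\beta\cdot\max_p\omega_p|\varphi(p)|,\qquad\text{where}\quad\beta=s^{C}\left(\Big(\frac h\rho\Big)^{n+1}\sigma+\sqrt\lambda+\frac{\gamma\log(1/\gamma)+\rho^r}{\delta^n\lambda}\right).$$

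*Proof.* Apply Lemma 4.2. We identify $\Gamma$ with its continuous representative. The two agree almost surely at all the random heights used below.

We use seven events, (E1)–(E7). Each fails with probability at most $0.01$, and none depends on $\varphi$. By homogeneity, it suffices to show that $|\varphi(o)|\le\beta$ whenever $\omega_p|\varphi(p)|\le1$ on the sample.

Fix such a $\varphi$ and put $v=v_\varphi$. The tube points give $\|v\|\le1$. By Lemma 4.2(a) and the definition of $w$,
$$|\langle v,w(x,u)\rangle|\le|\varphi(p(x,u))|\quad\text{for all }x,u.\tag{5.1}$$

The first two events are **(E1)** $(x^\circ,u_0+h)\in\mathcal G$ and **(E2)** $u_0+h\in J$. The latter implies that the *nodes* $u_0+\ell\delta$, $0\le\ell\le n$, also lie in $J$.

**A Rational Projection.** Let $P(u)$ be the Taylor polynomial of $\Gamma$ of degree $r-1$ at the left endpoint of $J$. On $J$,
$$\|\Gamma(u)-P(u)\|\le\epsilon:=\rho^{r-1}\int_J\|\Gamma^{(r)}\|_F.$$
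Lemma 4.2(c) gives $\mathbb E\,\epsilon=O(\rho^r)$. So we may assume **(E3)** $\epsilon\le C_1\rho^r$, for a constant $C_1$.

If $C_1\rho^r>\lambda/2$, then $\beta\ge1$ for large $C$, and (E1) already gives $|\varphi(o)|\le\|v\|\le\beta$. So assume $\epsilon\le\lambda/2$. On $J$, define
$$R(u)=P(u)+\lambda\,\mathrm{Id},\qquad\Pi(u)=R(u)^{-1}P(u),\qquad Q(u)=\det R(u).$$
Then $R\succeq\Gamma+(\lambda/2)\mathrm{Id}$, the matrix $\Pi$ is symmetric, and $\mathrm{Id}-\Pi=\lambda R^{-1}$. Hence
$$\|\Pi v\|\le\tfrac2\lambda\big(\|\Gamma v\|+\epsilon\big),\qquad(\mathrm{Id}-\Pi)\,\Gamma\,(\mathrm{Id}-\Pi)\preceq\lambda^2R^{-1}\preceq2\lambda\,\mathrm{Id}.\tag{5.2}$$
Both $Q$ and $Q\Pi$ are polynomials in $u$ of degree at most $(r-1)s$. They depend only on the frame and on $J$.

**Vanishing at the Nodes.** Let **(E4)** be the event that Fact 2.2, with $\eta=0.01/(n+1)$, holds for the line points at every node. By (5.1), at each node $u$,
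$$\|\Gamma(u)v\|\le\int|\langle v,w(x,u)\rangle|\,dx=O(s\gamma\log(1/\gamma)).$$
Let $\mathcal I(u)$ be the vector polynomial of degree at most $n$ that agrees with $\Pi(u)v$ at the nodes. On $J$, each Lagrange basis polynomial has absolute value at most $\delta^{-n}$. So (5.2) gives
$$\|\mathcal I(u)\|=O\left(\frac{s\gamma\log(1/\gamma)+\rho^r}{\delta^n\lambda}\right)\qquad(u\in J).\tag{5.3}$$

Let $V(u)=\prod_{\ell=0}^n(u-u_0-\ell\delta)$. The vector polynomial $Q\,(\Pi v-\mathcal I)$ vanishes at the nodes. It therefore equals $V\mathbf f$, for a vector polynomial $\mathbf f$ of degree less than $rs$. Writing $w^\circ(u)=w(x^\circ,u)$, we obtain
$$\langle v,w^\circ(u)\rangle=V(u)\psi(u)+\operatorname{err}(u),\tag{5.4}$$
where
$$\psi=\frac{\langle\mathbf f,w^\circ\rangle}{Q},\qquad\operatorname{err}=\langle\mathcal I,w^\circ\rangle+\langle v,(\mathrm{Id}-\Pi)w^\circ\rangle.$$

By (5.2), the average of $\|(\mathrm{Id}-\Pi(u))w(x^\circ,u)\|^2$ over $x^\circ$ is at most $2\lambda s$. By Markov's inequality, we may assume **(E5)**: this quantity is at most $200\lambda s(n_1+1)$ at each of the heights $u_0+h,u_1,\dots,u_{n_1}$. Together with (5.3), at all these heights,
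$$|\operatorname{err}|\le E:=s^{O(1)}\left(\sqrt\lambda+\frac{\gamma\log(1/\gamma)+\rho^r}{\delta^n\lambda}\right).$$

**The Quotient Has No Peak.** The function $\psi$ belongs to the space
$$\mathcal U=\big\{\langle\mathbf f',w^\circ\rangle/Q:\ \deg\mathbf f'<rs\big\}$$
of functions on $J$. This space has dimension at most $rs^2$ and is determined by the frame, $J$ and $x^\circ$.

Given these, $u_0,u_1,\dots,u_{n_1}$ are independent and uniform in $J$. In particular, on $J$ the density of $u_0+h$ is at most the uniform density. By Fact 2.1, we may assume **(E6)**: every $\psi'\in\mathcal U$ satisfies
$$\psi'(u_0+h)^2\le\sum_{i=1}^{n_1}\psi'(u_i)^2.$$
By a union bound, we may also assume **(E7)**: each of $u_1,\dots,u_{n_1}$ is at distance at least $\rho/(200(n+1)n_1)$ from every node.

The column points and (5.1) give $|\langle v,w^\circ(u_i)\rangle|\le\sigma$ for $i\ge1$. By (5.4) and (E7),
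$$|\psi(u_i)|\le s^{O(1)}(\sigma+E)/\rho^{n+1}.$$
By (E6), a bound of the same form holds at $u_0+h$, where $|V|\le h^{n+1}$. Finally, (E1) and (5.4) give
$$|\varphi(o)|\le s^{O(1)}(h/\rho)^{n+1}(\sigma+E)+E\le\beta.\qquad∎$$

## 6 Main Theorem: Space Lower Bound

We treat two cases together.

- **Case I (one flat).** Here $k=1$ and the loss is $g_{a,b}$ with $a>\lfloor b\rfloor$. This includes a non-integer power $a=b=z$.
- **Case II (several flats).** Here $k\ge2$ and $a=b=z$.

In both cases $j\ge1$. Hidden constants may depend on $a,b,d,j,k$, and $\Delta$ is sufficiently large.

### 6.1 The Hard Distribution

**Parameters.** Let $h=1/\lceil\Delta^{c_0}\rceil$, for a sufficiently small constant $c_0>0$. Set
$$(n,\kappa,\sigma)=\begin{cases}\Big(\lfloor b\rfloor,\ \dfrac{\lfloor b\rfloor+1-b}{\lfloor b\rfloor+2},\ 1\Big)&\text{in Case I},\\[2mm]\big(0,\ 1/2,\ h^z\big)&\text{in Case II}.\end{cases}$$
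In both cases $a>n$ and $0<\kappa<1$. So there is an integer $\ell_0\ge2$ such that $\ell_1:=b+(\ell_0-1)a$ satisfies $\ell_1-n\ell_0\ge3b+4$. Put
$$\delta=h^{\ell_0},\quad\gamma=h^{\ell_1},\quad\lambda=h^{2b+2},\quad\rho=1/\lceil h^{-\kappa}\rceil,\quad r=\lceil\ell_1/\kappa\rceil.$$
Then $\rho^r\le\gamma$ and $\gamma/(\delta^n\lambda)\le h^{b+2}$. In both cases, $(h/\rho)^{n+1}\sigma=O(h^{b+\kappa})$. Hence Lemma 5.2 holds with
$$\beta=s^{C_2}h^{b+\kappa},\tag{6.1}$$
where $C_2$ does not depend on $s$ or $h$. We choose $s$ below.

**Embedding in the Plane.** Let $D=2r$, $B=1/\delta$ and $\Lambda=100B^D$, and take
$$A_i=\sum_{\ell<i}\theta_\ell B^{i-\ell}.$$
Rescale the grid $[\Delta]^d$ to have spacing $1/M$, where $M=\tau/h$, and center it at the origin. Call the resulting universe $\mathcal X$, and let $N=|\mathcal X|$. If $c_0$ is small enough, then $M\ge1/\delta$, and the grid covers all coordinates of magnitude $O(B^D)$ used below.

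Up to a scalar factor, the loss in the new units is
$$g(t)=h^{b-a}t^a\ \ (t\le h),\qquad g(t)=t^b\ \ (t\ge h).$$
In particular, $g(\delta)=\gamma$ and $g(1)=1$.

For $(x,y')\in[0,1]^D\times[0,\Lambda)$, let $\iota(x,y')$ be the point $(\sum_ix_iB^i,\,y')$ rounded down to the grid, with all further coordinates zero. Its abscissa lies in $[0,2B^D]$.

Draw a configuration conditioned on $y\in[0,\Lambda-B^D)$, an event of probability $0.99$. Under this conditioning, no sample point or outlier wraps around $\mathbb T$, and the conclusion of Lemma 5.2 holds with probability at least $0.92$.

Consider the line with intercept $y+u_0$ and slope $\sum_\ell\theta_\ell B^{-\ell}=O(\delta)$. Round its points at abscissas $0$ and $2B^D$ to grid points $P_0$ and $P_1$. Let $L_1$ be the line through $P_0$ and $P_1$, and let $\operatorname{res}(\cdot)$ denote signed vertical distance above $L_1$. Expanding the product gives
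$$\Big(\sum_\ell\theta_\ell B^{-\ell}\Big)\Big(\sum_ix_iB^i\Big)=\sum_i(A_i+\theta_i)x_i+O(1/B).$$
Therefore all sample points and the outlier satisfy
$$\operatorname{res}\big(\iota(p(x,u))\big)=u-u_0\pm O(\delta).\tag{6.2}$$

In Case II, let $L_2$ be the vertical line at distance $h$ to the right of $\iota(o)$. For $3\le i\le k$, let $L_i$ be the vertical line with abscissa $-i$. The *intended solution* consists of the $j$-flats $F_i=L_i\times\mathbb R^{j-1}\subseteq\mathbb R^{j+1}\subseteq\mathbb R^d$. The point $\iota(o)$ is at distance at least $h/2$ from each of them.

**The Two Inputs.** Let $n_2$ be the number of sample points and put $K_0=100(N(N+1)+n_2)$. Let $H=\Delta^{O(1)}$ be a sufficiently large integer. Given the configuration, the vector $\mu^0$ is the sum of three parts, with all random multiplicities independent.

1. For each sample point $p$, a uniformly random number in $\{0,\dots,\lceil H\omega_p\rceil-1\}$ of copies of $\iota(p)$.
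2. For each point of $\mathcal X$, a uniformly random number in $\{0,\dots,K_0-1\}$ of copies.
3. *Pins*, which are grid points on the flats $F_i$ with a fixed multiplicity $\Delta^{O(1)}$, specified in Section 6.3.

The vector $\mu^1$ is $\mu^0$ plus $m_o=\lfloor H/(100\beta)\rfloor$ copies of $\iota(o)$.

**Cost of the Intended Solution.** Pins cost nothing. We choose $H$ so that part 2 costs at most $H$ under any solution whose distances or residuals on $\mathcal X$ are at most $\Delta^2$. By (6.2), the sample contributes as follows.

- A tube point has loss $O(1)$, for a total of $H s^{O(1)}$.
- A line point has loss $O(\gamma)$. The total is $O(H\sum_i1/i)=O(H\log(1/h))$.
- A column point has loss $O(\sigma)$. In Case II this is because it lies at distance $h$ from $L_2$. The total is $O(Hn_1)$.

So the intended solution always has cost at most
$$U:=H\,s^{C_3}\log(1/h)$$
on $\mu^0$, for a constant $C_3$. Set $s=\lceil h^{-\kappa/(4(C_2+C_3))}\rceil$, so that $s=\Delta^{\Omega(1)}$. By (6.1) and $g(h/8)=\Omega(h^b)$,
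$$m_o\,g(h/8)\ge h^{-\kappa/2}\,U.\tag{6.3}$$

### 6.2 Hiding the Outlier

**Lemma 6.1.** *Consider any problem with the following property. For each configuration there is a set $\mathcal Y$ of outputs that contains every correct answer for every possible $\mu^0$, and contains no correct answer for any possible $\mu^1$. Then every algorithm for this problem on streams of length $\Delta^{O(1)}$ satisfies $30S+2>s$.*

*Proof.* Suppose $30S+2\le s$. Apply Lemma 3.1 to the equal mixture of $\mu^0$ and $\mu^1$, with a sufficiently large $K=\Delta^{O(1)}$. Part (a) gives
$$\Pr[\mathcal O(\mu^0)\in\mathcal Y]-\Pr[\mathcal O(\mu^1)\in\mathcal Y]\ge0.2.\tag{6.4}$$

Apply Lemma 5.2 to the space $\{\varphi\circ\iota:\varphi\in W\}$, and fix a configuration for which its conclusion holds. By $\ell_1$–$\ell_\infty$ duality, there are reals $\eta_p$ with $\sum_p|\eta_p|\le\beta$ such that
$$v=m_o\Big(e_{\iota(o)}-\sum_p\eta_p\omega_p\,e_{\iota(p)}\Big)$$
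is orthogonal to $W$. Here $e_x$ is the unit vector of $x\in\mathcal X$. Since $\|v\|_2=\Delta^{O(1)}$, Lemma 3.1(b) provides $\tilde v$.

Let $k_p$ be $m_o\eta_p\omega_p$ rounded toward zero. Then
$$m_oe_{\iota(o)}=\tilde v+\sum_pk_p\,e_{\iota(p)}+f$$
for an integer vector $f$ with $\|f\|_1\le N(N+1)+n_2$.

Shifting a variable that is uniform on $R$ consecutive integers by $t$ changes its law by at most $|t|/R$ in total variation. We absorb the three terms in turn.

- Part 1 of $\mu^0$ absorbs the shifts $k_p$, at cost $\sum_p|k_p|/(H\omega_p)\le m_o\beta/H\le0.01$.
- Part 2 absorbs $f$, at cost $\|f\|_1/K_0\le0.01$.
- The shift $\tilde v$ changes the output distribution by at most $0.01$.

Thus, for this configuration, the laws of the two outputs are within $0.03$. The remaining configurations have probability at most $0.08$. The left side of (6.4) is therefore at most $0.11$, a contradiction. ∎

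### 6.3 Proof of Theorem 1.1(b)

On each $F_i$, choose $kj+1$ pins such that any $j+1$ of them are affinely independent. Specifically, take the points
$$b_0+\sum_{\ell=1}^jt^\ell b_\ell,\qquad t=0,\dots,kj,$$
where $b_0\in F_i$ is a grid point and $b_1,\dots,b_j$ are grid vectors spanning the directions of $F_i$. For $F_1$, use $b_0=P_0$ and $b_1=P_1-P_0$. The other vectors $b_\ell$ are coordinate unit vectors.

Let $\zeta=\Delta^{-C_4}$, for a sufficiently large constant $C_4$. Give each pin a multiplicity $\Delta^{O(1)}$ so large that leaving it at distance more than $\zeta$ costs at least $h^{-\kappa/2}U$.

**Claim 6.2.** *If a union of $k$ flats of dimension $j$ is within distance $\zeta$ of every pin, then it is at distance at least $h/8$ from $\iota(o)$.*

*Proof.* Project the flats onto $\mathbb R^{j+1}$ and extend them to hyperplanes there. This does not increase their distance to any point of $\mathbb R^{j+1}$. For each $i$, by the pigeonhole principle, one of these hyperplanes, say $F_i'$, is within $\zeta$ of $j+1$ pins of $F_i$.

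Write $\operatorname{dist}(\cdot,F_i')=|\pi|$, where $\pi$ is affine with unit gradient. By Cramer's rule and integrality, every point of $F_i$ with norm at most $\Delta^2$ is an affine combination of these pins with coefficients bounded by $\Delta^{O(1)}$. So $|\pi|\le\zeta\Delta^{O(1)}$ at all such points. It follows that the component of $\nabla\pi$ parallel to $F_i$ is at most $\zeta\Delta^{O(1)}$, and the normal component is at least $1/2$. Hence every grid point $x\in\mathbb R^{j+1}$ satisfies
$$\operatorname{dist}(x,F_i')\ge\tfrac12\operatorname{dist}(x,F_i)-\zeta\Delta^{O(1)}.\tag{6.5}$$

Now let $i'\ne i$. One of the $j+1$ pins used for $F_{i'}$ lies outside $F_i$, and by integrality its distance from $F_i$ is at least $\Delta^{-O(1)}$. By (6.5), this pin is farther than $\zeta$ from $F_i'$, so $F'_{i'}\ne F_i'$. Thus $F_1',\dots,F_k'$ are all the hyperplanes of the solution. Applying (6.5) to $\iota(o)$ proves the claim. ∎

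By Claim 6.2 and (6.3), we always have
$$\operatorname{opt}(\mu^0)\le U,\qquad\operatorname{opt}(\mu^1)\ge h^{-\kappa/2}U.$$
For every approximation factor below $h^{-\kappa/2}=\Delta^{\Omega(1)}$, Lemma 6.1 applies with $\mathcal Y=[0,h^{-\kappa/2}U)$. It gives $S=\Omega(s)=\Delta^{\Omega(1)}$. ∎

### 6.4 Proof of Theorem 1.2

**Part (a).** Use Case I with $j=1$ and $d=2$. The upper bound $U$ was derived from vertical residuals. The lower bound still holds, because a vertical residual is at least the Euclidean distance.

**Part (b).** Take $\mathcal X$ to be the three-dimensional grid, with the third coordinate as the response. The sample, the outlier and the two pins $P_0,P_1$ all have response $0$. To part 3 of the input add $m_*=\lceil h^{-\kappa/4}U\rceil$ copies of the point with features $P_0+(0,1)$ and response $1$. The proof of Lemma 6.1 is unchanged.

Every affine predictor has the form $\alpha\cdot\operatorname{res}+\pi$, where $\pi$ is an affine function of the abscissa alone. Unless the predictor pays $h^{-\kappa/2}U$ at a pin, we have $|\pi|\le\zeta$ on $[0,2B^D]$. Let $\mathcal Y$ be the set of predictors with $\alpha>1/2$.

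- On $\mu^0$, the predictor $\operatorname{res}$ costs at most $U$. A predictor outside $\mathcal Y$ pays either at a pin or at the new point, so it costs $\Omega(h^{-\kappa/4}U)$.
- On $\mu^1$, the zero predictor costs at most $m_*+H=O(h^{-\kappa/4}U)$. A predictor in $\mathcal Y$ either pays at a pin or has residual at least $h/8$ at the outlier. By (6.3), it costs at least $h^{-\kappa/2}U$.

So every $h^{-\kappa/5}$-approximate solution lies in $\mathcal Y$ for $\mu^0$ and outside $\mathcal Y$ for $\mu^1$. Lemma 6.1 completes the proof. ∎

## 7 Algorithms for the Remaining Cases

We prove Theorem 1.1(a) using two standard linear sketches.

**Fact 7.1.** *Let $\nu\in\mathbb Z^N$ have entries of magnitude at most $m'$. There are linear sketches with failure probability $\eta$ that do the following.*

*(a) Using $K\operatorname{polylog}(Nm'/\eta)$ bits, return $\hat\nu$ with $\|\hat\nu-\nu\|_1=O(\min\|\nu-\nu'\|_1)$, where the minimum is over $K$-sparse $\nu'$ [GI10].*

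*(b) Using $\varepsilon^{-2}\operatorname{polylog}(Nm'/(\varepsilon\eta))$ bits, estimate $\|\nu\|_1$ within $1\pm\varepsilon$ [Ind06, KNW10].*

**Point Centers ($j=0$).** We combine the heavy-cell idea of [FS05], the telescoping sum of [BFL+17] and the clipping step of [GJK+26]. Assume $\Delta=2^L$. Let $x_i$ be the lowest corner of the dyadic cell of side $2^i$ that contains $x$, and let $\nu_i$ be the vector of cell masses at level $i$.

For a center set $F$, put $f=\operatorname{dist}(\cdot,F)^z$. Let $f_i$ assign the value $f(x_i)-f(x_{i+1})$ to the level-$i$ cell of $x$. The root corner $x_L$ is common to all points, so
$$\operatorname{cost}(\mu,F)=\|\mu\|_1f(x_L)+\sum_{i<L}\langle\nu_i,f_i\rangle.$$
For every $x$ in a cell, the value of $f_i$ on that cell is $O\big(2^i(\operatorname{dist}(x,F)+2^i)^{z-1}\big)$ in magnitude.

Clip $f_i$ to $[-R2^{iz},R2^{iz}]$, for a sufficiently large $R=O(\varepsilon^{1-z})$. Clipping affects the cell of $x$ only if $2^i\le\varepsilon\operatorname{dist}(x,F)$. Summing a geometric series, it changes the total by $O(\varepsilon)\operatorname{cost}(\mu,F)$.

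Let $\varrho=LR/\varepsilon$. At level $i$, all but $K=k\cdot O(\varrho)^d$ cells are at distance at least $\varrho2^i$ from the optimal centers. These far cells have total mass at most $\operatorname{opt}/(\varrho2^i)^z$. By Fact 7.1(a), we can recover every $\nu_i$ with $\ell_1$ error of this order. Using the recovered vectors in the clipped sum adds error $O(LR\operatorname{opt}/\varrho^z)=O(\varepsilon)\operatorname{opt}$, for all $F$ simultaneously. Rescaling $\varepsilon$ gives the claim.

**One Flat and Integer $z$.** We reduce to $\ell_1$ subspace sketching [SW11]. Let $\Psi(x)$ be the vector of all monomials in $x$ of degree at most $z$, and define
$$\mathcal N(v)=\sum_x\mu_x|\langle\Psi(x),v\rangle|.$$
For a flat $F$, the value $\operatorname{dist}(x,F)^z$ is a fixed multiple of the average of $|\langle e,x-\operatorname{proj}_Fx\rangle^z|$ over unit vectors $e$. The expression inside the absolute value is a polynomial in $x$ of degree at most $z$. So it suffices to approximate $\mathcal N(v)$ for all $v$. The same reduction covers $\ell_z$ regression.

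Maintain $G=\sum_x\mu_x\Psi(x)\Psi(x)^{\mathsf T}$ exactly. Also apply the sketch of Fact 7.1(b), with shared randomness, to the $O(1)$ vectors $(\mu_x\Psi_i(x))_x$. By linearity and a union bound, we can estimate $\mathcal N(v)$ within $1\pm\varepsilon$ for all integer vectors $v$ with entries at most $\operatorname{poly}(m\Delta/\varepsilon)$.

Given an arbitrary $v$, project it onto the range of $G$, which does not change $\mathcal N(v)$. If the projection is zero, return zero. Otherwise normalize it to unit length. The nonzero eigenvalues of the integer matrix $G$ are at least $1/\operatorname{poly}(m\Delta)$, so $\mathcal N(v)\ge1/\operatorname{poly}(m\Delta)$. Rounding $v$ to precision $1/\operatorname{poly}(m\Delta/\varepsilon)$ therefore changes $\mathcal N(v)$ by a factor $1\pm\varepsilon$, and the rounded vector is a scaled integer query. ∎

**Remark 7.2.** If all multiplicities are $0$ or $1$, the last algorithm works for every real $z\ge1$. Use monomials of degree at most $\lceil z\rceil$ and an $\ell_p$ sketch with $p=z/\lceil z\rceil$ [Ind06, KNW10]. This is valid because $\mu_x^p=\mu_x$. Thus, for non-integer $z$, allowing repeated points raises the space needed to fit one line from polylogarithmic to polynomial.
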